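\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\cA{{\cal A}}
\newcommand\PP{{\cal P}}
\newcommand\RR{{\mathbb R}}

\begin{document}
\title{The dimension of the feasible region of pattern densities via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Erd\H os, Lov\'asz and Spencer,
the degrees of freedom of subgraph densities in large graphs are counted by non-trivial connected graphs.
Garbe, Kr\'al', Malekshahian and Penaguiao showed that
the degrees of freedom of pattern densities in large permutations are counted by non-trivial Lyndon permutations.
Their proof combines Radford's theorem on shuffle products with the expansion of a Jacobian determinant.
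We give a short self-contained proof that needs neither.
The logarithmic derivatives of pattern counts span a space closed under commutators, and
commutators lead from indecomposable permutations to all Lyndon permutations.
This gives the lower bound on the dimension, from which the upper bound follows by counting.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The densities of small substructures of a large combinatorial object satisfy many identities, and
it is natural to ask how many of the densities can be varied independently.
For graphs, Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79} proved that
the homomorphism densities of non-trivial connected graphs are independent and determine all the others.
For permutations, the question was answered by Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GarKMP23}.
The purpose of this note is to give a simpler proof of their theorem.

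We state the results in terms of permutons, the limits of large permutations;
all definitions can be found in Section~\ref{sec:prelim}.
The \emph{feasible region} for an integer $k$ consists of the vectors $(d(\sigma,\Pi))_{1\le|\sigma|\le k}$ of pattern densities,
where $\Pi$ ranges over all permutons.
Glebov et al.~\cite{GleHKKKL17} bounded its dimension from below
by the number of non-trivial indecomposable permutations of size at most $k$.
Building on work of Vargas~\cite{Var14}, Borga and Penaguiao~\cite{BorP20} bounded it from above by $|\PP^L_k|$,
where $\PP^L_k$ is the set of non-trivial Lyndon permutations of size at most $k$, and
they conjectured that equality holds.
The main result of~\cite{GarKMP23} confirms the conjecture;
see the survey~\cite{BorFW26} for the broader context.

\begin{theorem}[Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GarKMP23}]
\label{thm:lower}
Let $k\ge 2$ be an integer. The set
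\[\left\{(d(\sigma,\Pi))_{\sigma\in\PP^L_k} : \Pi\mbox{ is a permuton}\right\}\subseteq[0,1]^{\PP^L_k}\]
contains a non-empty open ball of $\RR^{\PP^L_k}$.
\end{theorem}

The matching upper bound, also proven in~\cite{GarKMP23}, says that
every pattern density is a polynomial in the densities of non-trivial Lyndon permutations of the same or smaller size
(Theorem~\ref{thm:upper} below).

Both proofs in~\cite{GarKMP23} rest on a theorem of Radford~\cite{Rad79},
which identifies the largest word in a shuffle product of Lyndon words together with its coefficient.
For Theorem~\ref{thm:lower}, it is first turned into a statement on partitions of a direct sum of Lyndon permutations.
This statement is then used to show that a particular monomial survives
in the Jacobian determinant of a specially designed family of permutons.
For the upper bound, Radford's theorem is transferred to flag algebra products and combined with an induction.
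The same scheme was applied to tournaments in~\cite{KraLPS23}, and
Radford's theorem also appears in recent work of Turvey~\cite{Tur26} on rankings of independent random variables.

Our proof uses no shuffle products, no special family of permutons and no determinant expansion.
We record the pattern counts of a weighted permutation in an element $S$ of an algebra whose multiplication is the direct sum.
The product rule shows that the elements $(\partial_i S)S^{-1}$ span a space closed under commutators.
The only property of Lyndon words needed for Theorem~\ref{thm:lower} is then that
each of them is a single letter or a concatenation of two shorter ones.
Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:lower} by comparing dimensions.
Apart from basic linear algebra and calculus, including the Inverse Function Theorem, everything is proven below.
Unlike~\cite{GarKMP23}, we obtain the permutation to be blown up by an extremal choice and do not describe it explicitly.

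The tools that we use are classical in other settings.
The element $S$ is modeled on Chen's signature of a path~\cite{Che57}, and
we treat Theorem~\ref{thm:lower} as an analogue of the Chen--Chow theorem on signatures,
see~\cite[Section 4]{AmeFS19} and, for a discrete variant, \cite{BelP23}.
Lemma~\ref{lm:space} adapts the maximal rank arguments of control theory~\cite{Kre74,Sus73}.
The induction step of Lemma~\ref{lm:leading} is the usual argument behind the Lyndon basis of a free Lie algebra~\cite[Theorem 5.1]{Reu93}, and
its base case extracts a multilinear coefficient as in~\cite{GleHKKKL17}.
Our contribution is to apply these tools to pattern densities.

\section{Preliminaries}
\label{sec:prelim}

This section collects the definitions and proves the one proposition on words that we need.
We write $[n]$ for the set $\{1,\ldots,n\}$.

\subsection{Permutations}

A \emph{permutation} $\pi$ of \emph{size} $|\pi|=n$ is a bijection of $[n]$ to itself, written as $\pi(1)\dots\pi(n)$.
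It is \emph{non-trivial} if $n\ge 2$.
We also allow the empty permutation $\emptyset$ of size zero.
The \emph{direct sum} $\pi\oplus\pi'$ is obtained by listing the entries of $\pi$ and then the entries of $\pi'$ increased by $|\pi|$.
A non-empty permutation that is not a direct sum of two non-empty permutations is \emph{indecomposable}.
Each permutation $\pi$ can be written in exactly one way as a direct sum of indecomposable permutations, called its \emph{blocks}.
We write $\overline{\pi}$ for the sequence of the blocks, viewed as a word over the alphabet $\Sigma$ of indecomposable permutations.
The map $\pi\mapsto\overline{\pi}$ is a bijection from permutations to words that turns direct sums into concatenations.

Let $\tau$ be a permutation of size $n$ and let $m=(m_1,\ldots,m_n)$ be a vector of non-negative integers.
The permutation $\tau[m]$ arises from $\tau$ by replacing the $i$-th entry with an increasing run of $m_i$ consecutive values,
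the runs being in the same relative order as the entries of $\tau$.
For example, $231[2,0,3]=45123$.

\subsection{Permutation limits}

A \emph{permuton}~\cite{HopKMRS13} is a Borel probability measure $\Pi$ on $[0,1]^2$ whose two marginals are uniform.
Points $(x_1,y_1),\ldots,(x_n,y_n)$ with $x_1<\cdots<x_n$ \emph{form} the permutation $\sigma$
if $y_1,\ldots,y_n$ are in the same relative order as $\sigma(1),\ldots,\sigma(n)$.
The \emph{density} $d(\sigma,\Pi)$ is the probability that
$|\sigma|$ points sampled independently from $\Pi$, listed from left to right, form $\sigma$.

A \emph{weighted permutation} is a pair $\mu=(\tau,z)$,
where $\tau$ is a permutation of any size $n\ge 1$ and $z\in(0,\infty)^n$.
Its total weight is $\|z\|=z_1+\cdots+z_n$.
In the direct sum $\mu\oplus\nu$ of two weighted permutations, each entry keeps its weight.
The \emph{blow-up} $\Pi_\mu$ is the permuton that, for each $i\in[n]$,
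spreads the mass $p_i=z_i/\|z\|$ uniformly over the segment from $(a_i,b_i)$ to $(a_i+p_i,b_i+p_i)$, where
\[a_i=\sum_{j<i}p_j\qquad\mbox{and}\qquad b_i=\sum_{\tau(j)<\tau(i)}p_j.\]
A sample from $\Pi_\mu$ with $m_i$ points on the $i$-th segment, $i\in[n]$, almost surely forms $\tau[m]$.
As the vector $m$ has a multinomial distribution, we get
\begin{equation}
d(\sigma,\Pi_\mu)=\frac{|\sigma|!}{\|z\|^{|\sigma|}}\sum_{m:\,\tau[m]=\sigma}\;\prod_{i=1}^n\frac{z_i^{m_i}}{m_i!}.
\label{eq:density}
\end{equation}

\subsection{Lyndon words and Lyndon permutations}

Fix a linear order on $\Sigma$.
In~\cite{GarKMP23}, letters are compared first by size and then lexicographically;
we use this order in examples, but the proofs work for every order.
Let $\prec$ be the lexicographic order on words, in which each word is preceded by its proper prefixes.
Note that if $u\prec v$ and $u$ is not a prefix of $v$, then $ux\prec vy$ for all words $x$ and $y$.
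A non-empty word is \emph{Lyndon} if it is smaller than each of its non-empty proper suffixes, and
a permutation $\pi$ is \emph{Lyndon} if $\overline{\pi}$ is.
For example, $132=1\oplus 21$ is Lyndon and $213=21\oplus 1$ is not.
The next proposition and its proof are standard, see~\cite[Chapter 5]{Lot83}.

\begin{proposition}
\label{prop:lyndon}
Every non-empty word is a concatenation $w_1\cdots w_\ell$ of Lyndon words with $w_1\succeq\cdots\succeq w_\ell$.
Every Lyndon word with at least two letters is a concatenation $uv$ of two Lyndon words with $uv\prec vu$.
\end{proposition}

\begin{proof}
We first check that if $u\prec v$ are Lyndon words, then $uv\prec v$ and $uv$ is Lyndon.
The inequality is clear if $u$ is not a prefix of $v$.
If $v=ut$, then $v\prec t$ and so $uv\prec ut=v$.
Hence, $uv$ is smaller than every non-empty suffix of $v$.
Any longer proper suffix of $uv$ has the form $sv$, where $s$ is a non-empty proper suffix of $u$.
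Since $u\prec s$ and $u$ is longer than $s$, we have $uv\prec sv$.

Now cut a word $w$ into single letters, and keep merging two consecutive parts $u,v$ with $u\prec v$ as long as possible.
All parts remain Lyndon, so we end with Lyndon words $w_1\succeq\cdots\succeq w_\ell$.
If $\ell\ge 2$, then $w_\ell\preceq w_1\prec w$ and $w$ is not Lyndon.
So, if $w$ is Lyndon and has at least two letters,
then the last merge writes $w$ as $uv$, and $uv\prec v\prec vu$.
\end{proof}

\subsection{The algebra of direct sums}

Fix an integer $k\ge 2$ for the rest of the paper.
Let $\cA$ be the finite-dimensional space of formal real linear combinations of permutations of size at most $k$, including $\emptyset$.
We multiply elements of $\cA$ by extending $\oplus$ bilinearly and discarding all permutations of size larger than $k$.
This product is associative and its unit is $\emptyset$.
If $\emptyset$ does not appear in $R\in\cA$, then $R^{k+1}=0$ and so
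\begin{equation}
(\emptyset-R)^{-1}=\emptyset+R+\cdots+R^k.
\label{eq:inverse}
\end{equation}

We write $\sigma<\sigma'$ if $\sigma$ has fewer blocks than $\sigma'$, or
if they have equally many blocks and $\overline{\sigma}\prec\overline{\sigma'}$.
An element $X\in\cA$ has \emph{leading term} $\sigma$
if $X-\sigma$ is a linear combination of permutations $\sigma'>\sigma$.
A strict inequality between two permutations is preserved when the same direct summand is added to both on the left, or to both on the right.
Hence, \emph{leading terms multiply}:
if $X$ and $X'$ have leading terms $\sigma$ and $\sigma'$ and $|\sigma|+|\sigma'|\le k$,
then $XX'$ has leading term $\sigma\oplus\sigma'$.

\section{Lower bound}
\label{sec:lower}

For a weighted permutation $\mu=(\tau,z)$ with $|\tau|=n$, we define
\[S_\mu=\sum_{m_1+\cdots+m_n\le k}\left(\prod_{i=1}^n\frac{z_i^{m_i}}{m_i!}\right)\tau[m]\;\in\;\cA.\]
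The coefficient of $\emptyset$ in $S_\mu$ is one, and
by \eqref{eq:density}, the coefficient of any other permutation $\sigma$ of size at most $k$ is
\begin{equation}
\frac{\|z\|^{|\sigma|}}{|\sigma|!}\,d(\sigma,\Pi_\mu).
\label{eq:coef}
\end{equation}
By \eqref{eq:inverse}, $S_\mu$ is invertible, and both $S_\mu$ and $S_\mu^{-1}$ are polynomials in $z$ with coefficients in $\cA$.
Since $(\tau\oplus\tau')[m,m']=\tau[m]\oplus\tau'[m']$, any two weighted permutations $\mu$ and $\nu$ satisfy
\begin{equation}
S_{\mu\oplus\nu}=S_\mu S_\nu.
\label{eq:mult}
\end{equation}

Let $\partial_i$ denote the derivative with respect to the $i$-th weight, and
let $V_\mu\subseteq\cA$ be the linear span of the $n$ elements $(\partial_iS_\mu)S_\mu^{-1}$, $i\in[n]$.
Let $V$ be the sum of the spaces $V_\mu$ over all weighted permutations $\mu$ of all sizes.

\begin{lemma}
\label{lm:space}
There is a weighted permutation $\mu$ with $V_\mu=V$.
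Moreover, $XY-YX\in V$ for all $X,Y\in V$.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:mult} with respect to each weight of $\mu$ and of $\nu$, and
multiply by $S_{\mu\oplus\nu}^{-1}=S_\nu^{-1}S_\mu^{-1}$ on the right. This gives
\begin{equation}
V_{\mu\oplus\nu}=V_\mu+S_\mu V_\nu S_\mu^{-1}.
\label{eq:sum}
\end{equation}
In particular, the injective linear map $Y\mapsto S_\mu YS_\mu^{-1}$ sends $V$ into $V$.
As $V$ has finite dimension, $S_\mu VS_\mu^{-1}=V$ for every $\mu$.

Choose $\mu$ so that $V_\mu$ has the largest possible dimension.
By \eqref{eq:sum}, $V_\mu$ contains $S_\mu V_\nu S_\mu^{-1}$ for every $\nu$, and so it contains $S_\mu VS_\mu^{-1}=V$.
This proves the first claim.

By linearity, it suffices to prove the second claim for $X=(\partial_iS_\nu)S_\nu^{-1}$, where $\nu=(\tau,z)$ is arbitrary.
Write $Y=S_\nu Y'S_\nu^{-1}$ with $Y'\in V$.
The function $y\mapsto S_{(\tau,y)}Y'S_{(\tau,y)}^{-1}$ of positive weights $y$ takes values in $V$, and hence so do its partial derivatives.
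Its $i$-th partial derivative at $y=z$ is
\[(\partial_iS_\nu)Y'S_\nu^{-1}-S_\nu Y'S_\nu^{-1}(\partial_iS_\nu)S_\nu^{-1}=XY-YX.\qedhere\]
\end{proof}

\begin{lemma}
\label{lm:leading}
Every Lyndon permutation $\pi$ of size at most $k$ is the leading term of some $X_\pi\in V$.
\end{lemma}

\begin{proof}
We use induction on the number of blocks of $\pi$.
Suppose first that $\pi$ is indecomposable, and set $n=|\pi|$ and $S=S_{(\pi,z)}$.
The expression
\[(\partial_1S)S^{-1}=\partial_1S+(\partial_1S)(S^{-1}-\emptyset)\]
is a polynomial in $z$ whose values on $(0,\infty)^n$ lie in $V$.
Its image in $\cA/V$ vanishes on an open set, so all its coefficients lie in $V$.
Let $X_\pi$ be the coefficient of the monomial $z_2\cdots z_n$ (the constant term if $n=1$).
The first summand contributes $\pi[1,\ldots,1]=\pi$ to $X_\pi$.
The second summand is a product of two factors in which $\emptyset$ does not appear,
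so it contributes only permutations with at least two blocks.
Hence, $X_\pi$ has leading term $\pi$.

If $\pi$ has at least two blocks, then Proposition~\ref{prop:lyndon} gives Lyndon permutations $\alpha$ and $\beta$ with
$\pi=\alpha\oplus\beta<\beta\oplus\alpha$.
The element $X_\pi=X_\alpha X_\beta-X_\beta X_\alpha$ lies in $V$ by Lemma~\ref{lm:space}.
The two products have leading terms $\alpha\oplus\beta$ and $\beta\oplus\alpha$, and so $X_\pi$ has leading term $\pi$.
\end{proof}

For example, for the permutations $1$, $21$ and $132$,
the proof produces the linear combinations $X_1=1$, $X_{21}=21-12$ and $X_{132}=132-213$.
The two lemmas now yield the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=\PP^L_k\cup\{1\}$ be the set of all Lyndon permutations of size at most $k$.
Using Lemma~\ref{lm:space}, fix $\mu=(\tau,z)$ with $V_\mu=V$.
For $y\in(0,\infty)^{|\tau|}$, let $F(y)\in\RR^L$ list the coefficients in $S_{(\tau,y)}$ of the permutations from $L$.

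Let $\pi\in L$ and take $X_\pi\in V_\mu$ from Lemma~\ref{lm:leading}.
The product $X_\pi S_\mu$ is a linear combination of the derivatives $\partial_iS_\mu$, and
it has leading term $\pi$ because $S_\mu$ has leading term $\emptyset$.
Restricted to the coordinates in $L$, these $|L|$ products form a triangular matrix with ones on the diagonal.
Hence, the partial derivatives of $F$ at $z$ span $\RR^L$.
By the Inverse Function Theorem, applied to $|L|$ variables whose partial derivatives form a basis,
the image of $F$ contains an open ball centered at $F(z)$.

The coordinate of $F(y)$ indexed by the permutation $1$ is $\|y\|$.
The points of the ball at which this coordinate equals $\|z\|$ form a non-empty open ball in $\RR^{\PP^L_k}$.
By \eqref{eq:coef}, multiplying the coordinate indexed by $\sigma$ by the constant $|\sigma|!/\|z\|^{|\sigma|}$, for each $\sigma\in\PP^L_k$,
turns every such point into the vector of densities of a permuton $\Pi_{(\tau,y)}$.
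The resulting vectors form a non-empty open set, and the theorem follows.
\end{proof}

\section{Upper bound}
\label{sec:upper}

It remains to show that the Lyndon densities determine all the others.
Theorem~\ref{thm:lower} reduces this to a count of monomials.

\begin{theorem}[\cite{BorP20,GarKMP23}]
\label{thm:upper}
For every non-empty permutation $\pi$ of size at most $k$, there is a real polynomial $p_\pi$ such that
every permuton $\Pi$ satisfies
\[d(\pi,\Pi)=p_\pi\left((d(\sigma,\Pi))_{\sigma\in\PP^L_k}\right).\]
\end{theorem}

\begin{proof}
Let $D$ be the space of functions on permutons spanned by the $k!$ functions $d(\rho,\cdot)$ with $|\rho|=k$.
We first recall why $D$ contains every product $d(\pi_1,\cdot)\cdots d(\pi_\ell,\cdot)$ with $|\pi_1|+\cdots+|\pi_\ell|\le k$, cf.~\cite{Raz07}.
Fix disjoint sets $J_1,\ldots,J_\ell\subseteq[k]$ with $|J_i|=|\pi_i|$, and
sample $k$ independent points labeled by $[k]$ from a permuton.
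The product is the probability that, for every $i$, the points with labels in $J_i$ form $\pi_i$.
Given the set of sampled points, all labelings are equally likely.
So the conditional probability of this event is a number $c_\rho$ that depends only on the permutation $\rho$ formed by all $k$ points, and
the product equals $\sum_\rho c_\rho d(\rho,\cdot)\in D$.

For each permutation $\rho$ of size $k$, use Proposition~\ref{prop:lyndon} to write $\rho=\pi_1\oplus\cdots\oplus\pi_\ell$,
where the summands are Lyndon and $\overline{\pi_1}\succeq\cdots\succeq\overline{\pi_\ell}$.
Set $M_\rho=d(\pi_1,\cdot)\cdots d(\pi_\ell,\cdot)\in D$.
As $d(1,\cdot)=1$, this is a monomial in the densities of the permutations from $\PP^L_k$.
Different permutations $\rho$ give different monomials:
the monomial lists the non-trivial summands, the size $k$ gives the number of trivial ones, and the order of the summands is prescribed.

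A non-zero polynomial cannot vanish on an open ball,
so the $k!$ functions $M_\rho$ are linearly independent by Theorem~\ref{thm:lower}.
Since $\dim D\le k!$, they span $D$.
In particular, $d(\pi,\cdot)\in D$ is a linear combination of them.
\end{proof}

By Theorems~\ref{thm:lower} and~\ref{thm:upper},
the feasible region is the graph of a polynomial map over a subset of $\RR^{\PP^L_k}$ with non-empty interior.
Its dimension is therefore $|\PP^L_k|$.

\begin{thebibliography}{99}

\bibitem{AmeFS19}
C.~Am\'endola, P.~Friz and B.~Sturmfels: \emph{Varieties of signature tensors},
Forum Math. Sigma \textbf{7} (2019), e10.

\bibitem{BelP23}
C.~Bellingeri and R.~Penaguiao: \emph{Discrete signature varieties},
preprint arXiv:2303.13377 (2023).

\bibitem{BorFW26}
J.~Borga, V.~F\'eray and P.~Winkler: \emph{Permutons},
preprint arXiv:2611.12104 (2026).

\bibitem{BorP20}
J.~Borga and R.~Penaguiao: \emph{The feasible region for consecutive patterns of permutations is a cycle polytope},
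Algebr. Comb. \textbf{3} (2020), 1259--1281.

\bibitem{Che57}
K.-T. Chen: \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula},
Ann. Math. \textbf{65} (1957), 163--178.

\bibitem{ErdLS79}
P.~Erd\H{o}s, L.~Lov\'asz and J.~Spencer: \emph{Strong independence of graphcopy functions},
Graph theory and related topics (1979), 165--172.

\bibitem{GarKMP23}
F.~Garbe, D.~Kr\'al', A.~Malekshahian and R.~Penaguiao: \emph{The dimension of the feasible region of pattern densities},
preprint arXiv:2309.10203 (2023).

\bibitem{GleHKKKL17}
R.~Glebov, C.~Hoppen, T.~Klimo\v{s}ov\'a, Y.~Kohayakawa, D.~Kr\'al' and H.~Liu:
\emph{Densities in large permutations and parameter testing},
European J. Combin. \textbf{60} (2017), 89--99.

\bibitem{HopKMRS13}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath and R.~M. Sampaio: \emph{Limits of permutation sequences},
J. Combin. Theory Ser. B \textbf{103} (2013), 93--113.

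\bibitem{KraLPS23}
D.~Kr\'al', A.~Lamaison, M.~Prorok and X.~Shu: \emph{The dimension of the region of feasible tournament profiles},
preprint arXiv:2310.19482 (2023).

\bibitem{Kre74}
A.~J. Krener: \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems},
SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{Lot83}
M.~Lothaire: Combinatorics on Words, Addison-Wesley, 1983.

\bibitem{Rad79}
D.~E. Radford: \emph{A natural ring basis for the shuffle algebra and an application to group schemes},
J. Algebra \textbf{58} (1979), 432--454.

\bibitem{Raz07}
A.~A. Razborov: \emph{Flag algebras},
J. Symbolic Logic \textbf{72} (2007), 1239--1282.

\bibitem{Reu93}
C.~Reutenauer: Free Lie Algebras, Oxford University Press, 1993.

\bibitem{Sus73}
H.~J. Sussmann: \emph{Orbits of families of vector fields and integrability of distributions},
Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

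\bibitem{Tur26}
L.~Turvey: \emph{Permutations from ranking independent random variables},
preprint arXiv:2610.11895 (2026).

\bibitem{Var14}
Y.~Vargas: \emph{Hopf algebra of permutation pattern functions},
DMTCS Proceedings vol. AT, FPSAC 2014 (2014), 839--850.

\end{thebibliography}
\end{document}
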